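\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}

\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\WW{\mathcal{W}}
\def\Sp{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\BBB{\mathsf{B}}
\def\Cl{\mathrm{Cl}}
\def\LLL{\mathrm{L}}
\def\dd{\mathrm{d}}
\def\leb{\mathscr{L}}
\def\one{\mathbbm{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary extension of the noise of splitting]{An elementary extension of the noise of splitting and an integral test for the stability of Brownian maxima}
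\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar and Warren extended the noise of splitting onto its noise-type completion, and characterized the domains of the extension by the stability of Brownian local maxima under resampling. We give a short proof of their theorem. The extension is defined by an explicit formula, and its properties follow from expanding a random variable in the random signs while the Brownian path is held fixed. The construction uses no spectral theory. We also find exactly which maxima survive resampling. This turns the characterization into an integral test on the local density of the domain, and makes the stable and the unstable examples immediate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and aim}
Tsirelson \cite[Section~1.4]{T14} begins his account of completions with two announcements. ``Bad news: a noise-type Boolean algebra cannot be extended to a complete one unless it is classical.'' And then: ``Good news: an appropriate notion of completion exists''. This completion is only a collection of $\sigma$-fields, however. When one starts from a noise, one would like to know to which domains the new $\sigma$-fields belong.

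Vidmar and Warren \cite{VW} answered this question for the noise of splitting, the nonclassical noise that arises from Tanaka's equation \cite{Warren,Watanabe}. Their proof, the only one known to us, rests on a detailed study of the spectrum of the noise. Our aim is to prove their theorem directly.

\subsection{The setting in outline}
Let $B$ be a two-sided Brownian motion and $M$ the set of times of its local maxima. Attach to each $t\in M$ an independent fair sign $\epsilon_t$. For $A$ in the algebra $\EE$ of finite unions of intervals, the noise of splitting provides the $\sigma$-field $\FF_A$ generated by the increments of $B$ and the signs within $A$. Put $\BBB:=\{\FF_A:A\in\EE\}$. Closing $\BBB$ under monotone sequential limits gives $\Cl(\BBB)$. The completion $\overline\BBB$ consists of the members of $\Cl(\BBB)$ that have an independent complement in $\Cl(\BBB)$.

For Lebesgue measurable $E$, let $\WW_E$ be generated by the censored process $\one_E\cdot B:=\int_0^\cdot\one_E\,\dd B$. Thus $\WW:=\WW_\RR$ is generated by $B$; it is known as the stable $\sigma$-field of the noise. Finally, let $B_E$ be $B$ with its increments off $E$ resampled independently.

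\subsection{Results and discussion}
The theorem of Vidmar and Warren has three parts.
\begin{enumerate}[(I)]
\item\label{I} \emph{Among the noises $\overline\FF:\overline\EE\to\Cl(\BBB)$ that extend $\FF$ and satisfy $\overline\FF_E\cap\WW=\WW_E$ there is a largest one. Its range is $\overline\BBB$ and it is continuous along monotone sequences. For $E\in\overline\EE$ the set $M\cap E$ has a $\WW_E$-measurable enumeration, and the signs along it generate $\overline\FF_E$ together with $\WW_E$.}
\item\label{II} \emph{Call $E$ max-totally stable if a.s.\ $B$ and $B_E$ have the same local maxima in $E$. Then $E\in\overline\EE$ iff $E$ and its complement are both max-totally stable. Some members of $\overline\EE$ are not a.e.\ equal to any open set.}
\item\label{III} \emph{For some closed sets $E$ of positive measure, a.s.\ $B$ and $B_E$ share no local maximum in $E$. No such set is in $\overline\EE$.}
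\end{enumerate}
We obtain \ref{II} and \ref{III} from \ref{I} and the following statement, which appears to be new. With $\leb$ denoting Lebesgue measure, set
\begin{equation}\label{star}
E^*:=\Big\{t\in\RR:\int_0^1\sqrt{\leb([t-h,t+h]\setminus E)}\;\frac{\dd h}{h^{3/2}}<\infty\Big\}.
\end{equation}
\begin{enumerate}[(I),start=4]
\item\label{IV} \emph{Almost surely, the local maxima shared by $B$ and $B_E$ are exactly the points of $M\cap E^*$.}
\end{enumerate}
This contains both density conditions of \cite[Proposition~4.13]{VW} and closes the gap between them that is pointed out there.

The detailed forms of \ref{I}--\ref{III} are Theorems~3.10, 3.23, 4.4 and~4.9 of \cite{VW}. We prove every assertion of these four theorems: see Theorem~\ref{thm:extension}, Corollaries~\ref{cor:stable} and~\ref{cor:unstable}, and, for the assertions phrased in spectral language, Appendix~\ref{app}. No result of \cite{VW} is used. We do not revisit the general results in its appendices.

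The main simplification concerns \ref{I}. In \cite{VW} the $\sigma$-field of a measurable set is defined by a spectral resolution. Enumerations of maxima are then recovered from it using Tsirelson's structure theorems for the closure and the completion, the Poisson structure of the spectral measure, a factorization of that measure over $\overline\EE$, and a tensor decomposition of the first superchaos. We instead define $\FF_E$ to be generated by $\WW_E$ and the signs of those maxima in $E$ that $\WW_E$ can locate. For a fixed path, a square-integrable $f$ has a Fourier--Walsh expansion $\sum_K\hat f(K)\prod_{t\in K}\epsilon_t$ over finite sets of times. Lemma~\ref{lem:key} says that $f$ is $\FF_E$-measurable iff $\hat f$ lives on subsets of $E$ and, encoded as a random measure, is $\WW_E$-measurable. This condition visibly passes to countable intersections. It follows that each member of $\Cl(\BBB)$ lies between $\WW_E$ and $\FF_E$ for some $E$, and \ref{I} is then quickly deduced.

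For \ref{II}--\ref{IV} we need two classical facts: the description of Brownian motion near its maximum by a Bessel process, also used in \cite{VW}, and Pitman's theorem. We do not need the coupling formula \cite[Proposition~4.2]{VW}, the Wiener--Hopf factorization, the law of the iterated logarithm, growth estimates for subordinators, or random pruning.

Several ideas are taken from \cite{VW}. Maxima are found there as atoms of random measures, for $f$ in the first superchaos (Propositions~3.16 and~3.19); our measure covers all orders and retains the coefficients, so that it determines $f$. The freezing argument in Theorem~\ref{thm:extension} and the deterministic set of Lemma~\ref{lem:H} come from the proof of their Theorem~4.9, and the use of atoms of a conditional law from that of their Theorem~4.4. Viewing $B$ as a perturbed Bessel process near a maximum of $\one_E\cdot B$, and the last step of Lemma~\ref{lem:test}, follow their Proposition~4.13. The integral in \eqref{star} is that of the Dvoretzky--Erd\H{o}s test \cite{DE}. Studying a Bessel process through its future infimum is a standard device, see e.g.\ \cite{KLL}.

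\subsection{Plan of the article}
Section~\ref{sec:prelim} fixes notation and states the facts that we quote. Section~\ref{sec:ext} proves \ref{I}, and Section~\ref{sec:stab} proves \ref{II}--\ref{IV}. Appendix~\ref{app}, on which nothing else depends, identifies our $\sigma$-fields with the spectrally defined ones of \cite{VW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The letters $E,F,G$ denote Lebesgue measurable subsets of $\RR$, and $E^c:=\RR\setminus E$. Members of $\EE$ are called elementary. A \emph{rational interval} is a non-degenerate compact interval with rational endpoints. For a continuous function $w$, $M(w)$ is the set of times of its strict local maxima.

An \emph{enumeration} of a random subset $N$ of a standard Borel space $Z$ is a sequence of random elements of $Z\cup\{\dagger\}$ whose range, with the dummy point $\dagger$ removed, is a.s.\ equal to $N$. Replacing repetitions by $\dagger$ gives an enumeration that we call \emph{injective}. A random finite measure $\nu$ on $Z$ is $\GG$-measurable if $\nu(D)$ is so for each Borel $D$. In that case
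\begin{equation}\label{atoms}
\text{the atoms of $\nu$ have a $\GG$-measurable enumeration.}
\end{equation}
Indeed, identify $Z$ with a Borel subset of $[0,1]$. Every atom is one of the quantiles $\inf\{z:\nu([0,z])\ge q\}$ with $q>0$ rational, and we replace by $\dagger$ the quantiles that are not atoms.

\subsection{The noise of splitting, its closure and completion}
Put $M:=M(B)$ and fix an injective $\sigma(B)$-measurable enumeration $(\mathsf S_k)$ of $M$. The sample space consists of the pairs $(B,\epsilon)$ with $\epsilon\in\{-1,1\}^M$. Under $\PP$, given $B$, the signs $\epsilon_t$, $t\in M$, are independent and fair. We set $\epsilon_t:=0$ for $t\notin M$, including $t=\dagger$. The domain $1_\PP$ of $\PP$ is the completed $\sigma$-field generated by $B$ and the $\epsilon_{\mathsf S_k}$. Its sub-$\sigma$-fields are taken to contain the null sets. The shifts $\theta_t(B,\epsilon):=(B_{t+\cdot}-B_t,\epsilon_{t+\cdot})$ preserve $\PP$.

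The Wiener noise $\WW_E=\sigma(\one_E\cdot B)$ has the standard properties
\begin{equation}\label{wiener}
\textstyle\bigwedge_n\WW_{E_n}=\WW_{\bigcap_nE_n},\qquad\bigvee_n\WW_{E_n}=\WW_{\bigcup_nE_n}
\end{equation}
for any sequence $(E_n)$. Moreover $\WW_E=\WW_F$ iff $E=F$ a.e., and $\WW_E$ is independent of $\WW_F$ iff $\leb(E\cap F)=0$. (For the meets, note that the variables $\exp(\int u\,\dd B-\frac12\int u^2)$, $u\in\LLL^2(\RR)$, are total in $\LLL^2(\WW)$, and that conditioning on $\WW_E$ replaces $u$ by $u\one_E$.)

If $A$ is open or elementary, then $M\cap A$ has a $\WW_A$-measurable enumeration $(T_n)$, for instance by the maximizers of $B$ on the rational intervals contained in $A$. The \emph{noise of splitting} is
\begin{equation}\label{basic}
\FF_A:=\WW_A\vee\sigma(\epsilon_{T_n}:n\in\NN),\qquad A\in\EE.
\end{equation}
Its range is $\BBB$. The \emph{closure} $\Cl(\BBB)$ is the smallest class of $\sigma$-fields that contains $\BBB$ and is closed under joins of increasing sequences and meets of decreasing sequences. Two $\sigma$-fields $x,y$ are \emph{independent complements} if they are independent and $x\vee y=1_\PP$. The \emph{completion} $\overline\BBB$ is the set of $x\in\Cl(\BBB)$ that have an independent complement in $\Cl(\BBB)$.

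\subsection{Two facts about Brownian motion}
Let $(R_u)_{u\ge0}$ and $(R_{-u})_{u\ge0}$ be independent three-dimensional Bessel processes started at $0$. The germ $\sigma$-field of $(R_u)_{u\in\RR}$ at $0$ is trivial, by Blumenthal's law for six-dimensional Brownian motion.

\smallskip
\noindent(B1) \emph{The path near a maximum} (Denisov \cite{Denisov}, Imhof \cite{Imhof}). A Brownian motion $\beta$ on $[p,q]$ has a.s.\ a unique maximizer, which is arcsine distributed. Given that it equals $u$, the law of $(\beta_u-\beta_v)_{v\in[p,q]}$ is equivalent to that of $(R_{v-u})_{v\in[p,q]}$.

We apply this to $X=\one_E\cdot B$, which has the law of $\beta\circ\rho$ with $\rho(t)=\int_0^t\one_E$. Let $I$ be a rational interval with $\leb(E\cap I)>0$. Only countably many values are taken more than once by $\rho$, so $X$ has a.s.\ a unique maximizer $\tau$ on $I$, and $\rho(\tau)$ is arcsine distributed on $\rho(I)$. Hence the law of $\tau$ is equivalent to $\leb|_{E\cap I}$, and
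\begin{equation}\label{bessel}
\text{given $\tau=t$, the law of $(X_t-X_s)_{s\in I}$ is equivalent to that of $(R_{\rho(s)-\rho(t)})_{s\in I}$.}
\end{equation}
As $I$ varies these maximizers enumerate $M(X)$. Consequently
\begin{equation}\label{hit}
M(\one_E\cdot B)\cap G=\emptyset\text{ a.s.}\quad\text{iff}\quad\leb(E\cap G)=0.
\end{equation}

\noindent(B2) \emph{Pitman's theorem} \cite{Pitman}, \cite[Theorem~VI.3.5]{RY}. The future infimum $\underline R_u:=\inf_{v\ge u}R_v$, $u\ge0$, has the law of the running maximum of a Brownian motion. In particular $\PP(\underline R_u\le r)\le r/\sqrt u$. Also, the inverse of $\underline R$ is a stable subordinator of index $1/2$: the heights $r$ and lengths $\ell$ of the maximal intervals of constancy of $\underline R$ form a Poisson point process of intensity $(2\pi)^{-1/2}\ell^{-3/2}\,\dd r\,\dd\ell$ on $(0,\infty)^2$.

\section{Constructing the extension}\label{sec:ext}

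\begin{definition}\label{def:F}
An \emph{$E$-selection} is a $\WW_E$-measurable random variable that a.s.\ belongs to $(M\cap E)\cup\{\dagger\}$. A \emph{selection} is an $\RR$-selection. We put
\[
\FF_E:=\WW_E\vee\sigma(\epsilon_T:T\text{ an $E$-selection}).
\]
As in \cite{VW}, $E$ is \emph{max-enumerable} if $M\cap E$ has a $\WW_E$-measurable enumeration.
\end{definition}

Over all sequences $(T_n)$ of $E$-selections, the quantity $\sum_k2^{-k}\PP(\mathsf S_k\in\{T_n:n\in\NN\}\setminus\{\dagger\})$ attains its supremum, because countably many sequences can be merged into one. Let $M_E\subset M\cap E$ be the random set enumerated by an optimal sequence. By optimality, every $E$-selection lies a.s.\ in $M_E\cup\{\dagger\}$. Thus $M_E$ is a.s.\ unique, and $E$ is max-enumerable iff $M_E=M\cap E$ a.s. Moreover
\begin{equation}\label{generate}
\FF_E=\WW_E\vee\sigma(\epsilon_{T_n}:n\in\NN)\quad\text{for every $\WW_E$-measurable enumeration $(T_n)$ of $M_E$,}
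\end{equation}
since for an $E$-selection $T$ we have $\epsilon_T=\epsilon_{T_n}$ on $\{T=T_n\}\in\WW_E$. In particular Definition~\ref{def:F} extends \eqref{basic}. Clearly $\FF_E$ increases with $E$. By \eqref{hit} neither $\FF_E$ nor $M_E$ changes when $E$ is altered by a null set.

Let $f\in\LLL^2(\PP)$, which we take to be real. For almost every path, $f$ is a square-integrable function of independent fair signs, and so has an orthogonal expansion
\[
f=\sum_{K\subset M\text{ finite}}\hat f(K)\,\epsilon_K,\qquad\epsilon_K:=\prod_{t\in K}\epsilon_t,
\]
with coefficients depending on the path. Note that $\hat f(\emptyset)=\Ex[f|\WW]$. We record the coefficients in the random finite measure
\[
\nu_f:=\sum_{K}\hat f(K)^2\,\delta_{(K,\hat f(K))}
\]
on the standard Borel space $\{\text{finite subsets of }\RR\}\times\RR$. The point of this encoding is that it involves no enumeration.

\begin{lemma}\label{lem:key}
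A variable $f\in\LLL^2(\PP)$ is $\FF_E$-measurable iff $\nu_f$ is $\WW_E$-measurable and a.s.\ $\hat f(K)=0$ for all $K\not\subset E$. In that case a.s.\ $\hat f(K)=0$ for all $K\not\subset M_E$, and $\hat f(\emptyset)$ is $\WW_E$-measurable.
\end{lemma}

\begin{proof}
Suppose $f$ is $\FF_E$-measurable, and let $(T_n)$ be an injective $\WW_E$-measurable enumeration of $M_E$. By \eqref{generate}, $f=\phi(\one_E\cdot B,(\epsilon_{T_n})_n)$ a.s.\ for a Borel $\phi$. So $\hat f(K)=0$ unless $K=\{T_n:n\in L\}$ for a finite $L\subset\{n:T_n\ne\dagger\}$, and then
\[
\hat f(K)=\int\phi\big(\one_E\cdot B,(e_n\one_{\{T_n\ne\dagger\}})_n\big)\prod_{n\in L}e_n\;\dd e,
\]
the integral being against fair coin tossing on $\{-1,1\}^\NN$. For each $L$, both the set $K$ and this integral are $\WW_E$-measurable. This proves necessity and the last sentence of the lemma.

Conversely, assume the two conditions. By \eqref{atoms} the atoms of $\nu_f$ have an injective $\WW_E$-measurable enumeration $(K_i,c_i)_{i\in\NN}$. For all $i$ and $j$, the $j$-th smallest point of $K_i$ (or $\dagger$ if there is none) is an $E$-selection. Hence $c_i\epsilon_{K_i}$, read as $0$ when the $i$-th entry is $\dagger$, is $\FF_E$-measurable. Finally $f=\sum_ic_i\epsilon_{K_i}$ in $\LLL^2$ conditionally on the path, and so in $\LLL^2(\PP)$ by dominated convergence.
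\end{proof}

\begin{proposition}\label{prop:basic}
For measurable $E,E_1,E_2,\dots$ the following hold.
\begin{enumerate}[(i)]
\item\label{p:stable} $\FF_E\wedge\WW=\WW_E$.
\item\label{p:meet} $\bigwedge_n\FF_{E_n}=\FF_{\bigcap_nE_n}$.
\item\label{p:indep} $\FF_E$ and $\FF_{E^c}$ are independent.
\item\label{p:join} If all the $E_n$ are max-enumerable, then so is $\bigcup_nE_n$, and $\bigvee_n\FF_{E_n}=\FF_{\bigcup_nE_n}$.
\item\label{p:all} If $\bigvee_n\FF_{E_n}=1_\PP$, then $M=\bigcup_nM_{E_n}$ a.s.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{p:stable}. If $f\in\LLL^2(\FF_E\wedge\WW)$, then $f=\hat f(\emptyset)$ is $\WW_E$-measurable.

\ref{p:meet}. By \eqref{wiener}, the conditions of Lemma~\ref{lem:key} hold for $\bigcap_nE_n$ iff they hold for each $E_n$.

\ref{p:indep}. For $f\in\LLL^2(\FF_E)$ and $g\in\LLL^2(\FF_{E^c})$ only $K=\emptyset$ contributes to Parseval's identity. Since $\WW_E$ and $\WW_{E^c}$ are independent, $\Ex[fg]=\Ex[\hat f(\emptyset)\hat g(\emptyset)]=\Ex f\,\Ex g$.

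\ref{p:join}. Merge the enumerations of the sets $M\cap E_n$, and apply \eqref{wiener} and \eqref{generate}.

\ref{p:all}. By \eqref{generate}, each $\epsilon_{\mathsf S_k}$ is a.s.\ a function of the path and of the signs on $\bigcup_nM_{E_n}$. Given the path, distinct signs are independent, so $\mathsf S_k$ belongs to this union a.s.\ on $\{\mathsf S_k\ne\dagger\}$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
Every $\FF_E$ belongs to $\Cl(\BBB)$. Conversely, for every $x\in\Cl(\BBB)$ there is an $E$ with $\WW_E\subset x\subset\FF_E$.
\end{proposition}

\begin{proof}
An open set is an increasing union of elementary sets, and a measurable set is a.e.\ equal to a decreasing intersection of open sets. So the first claim follows from Proposition~\ref{prop:basic}\ref{p:join} and~\ref{p:meet}.

If $\WW_{E_n}\subset x_n\subset\FF_{E_n}$ for all $n$, then \eqref{wiener}, Proposition~\ref{prop:basic}\ref{p:meet} and monotonicity give
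\[
\textstyle\WW_{\bigcap_nE_n}\subset\bigwedge_nx_n\subset\FF_{\bigcap_nE_n},\qquad\WW_{\bigcup_nE_n}\subset\bigvee_nx_n\subset\FF_{\bigcup_nE_n}.
\]
The second claim holds on $\BBB$, and therefore on $\Cl(\BBB)$.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $\overline\EE:=\{E:\FF_E\in\overline\BBB\}$ and $\overline\FF:=(\FF_E)_{E\in\overline\EE}$.
\begin{enumerate}[(i)]
\item\label{t:null} $\overline\EE$ is closed under alteration by null sets. We have $\FF_E\wedge\WW=\WW_E$, and $\FF_E=\FF_F$ iff $E=F$ a.e.
\item\label{t:char} $E\in\overline\EE$ iff $E$ and $E^c$ are max-enumerable. In that case $\FF_E=\WW_E\vee\sigma(\epsilon_{T_n}:n\in\NN)$ for every $\WW_E$-measurable enumeration $(T_n)$ of $M\cap E$.
\item\label{t:hom} $\overline\EE$ is an algebra containing $\EE$, and $\overline\FF$ is a homomorphism of Boolean algebras from $\overline\EE$ onto $\overline\BBB$.
\item\label{t:shift} $\overline\EE$ is translation invariant, and $\theta_t^{-1}(\FF_E)=\FF_{E+t}$ for all $t\in\RR$.
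\item\label{t:cont} If $E_n\uparrow E$ in $\overline\EE$, then $\bigvee_n\FF_{E_n}=\FF_E$. If $E_n\downarrow E$, then $\bigwedge_n\FF_{E_n}=\FF_E$.
\item\label{t:max} Let $\EE'$ be a class of measurable sets closed under complementation. Let $\GG:\EE'\to\Cl(\BBB)$ be such that, for all $E\in\EE'$, $\GG_E$ and $\GG_{E^c}$ are independent complements and $\GG_E\wedge\WW=\WW_E$. Then $\overline\FF$ extends $\GG$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{t:null} follows from Proposition~\ref{prop:basic}\ref{p:stable}, since $\WW_E$ determines $E$ up to null sets.

\ref{t:char}. If $E$ and $E^c$ are max-enumerable, then $\FF_E$ and $\FF_{E^c}$ are independent complements by Proposition~\ref{prop:basic}\ref{p:indep}--\ref{p:join}. Both lie in $\Cl(\BBB)$, so $E\in\overline\EE$.

Conversely, let $x\in\overline\BBB$ have the independent complement $y\in\Cl(\BBB)$. Choose $E$ and $F$ with $\WW_E\subset x\subset\FF_E$ and $\WW_F\subset y\subset\FF_F$. Independence forces $\leb(E\cap F)=0$, so $y\subset\FF_{E^c}$. Therefore $\FF_E\vee\FF_{E^c}=1_\PP$, and $M=M_E\cup M_{E^c}$ a.s.\ by Proposition~\ref{prop:basic}\ref{p:all}. This says that $E$ and $E^c$ are max-enumerable. Also, $\FF_E$ contains $x$ and is independent of $y$, so $f=\Ex[f|x\vee y]=\Ex[f|x]$ for all $f\in\LLL^2(\FF_E)$. We have shown that
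\begin{equation}\label{onto}
\text{every $x\in\overline\BBB$ equals $\FF_E$ for some $E$ such that $E$ and $E^c$ are max-enumerable.}
\end{equation}
Together with \ref{t:null} and \eqref{generate} this proves \ref{t:char}.

\ref{t:hom}. We check that $E\cap F$ is max-enumerable if $E$ and $F$ are. Let $X_1,X_2,X_3$ be the independent processes obtained by censoring $B$ to $E\cap F$, $E\setminus F$, $F\setminus E$. The set $M\cap E\cap F$ has enumerations of the forms $\phi(X_1,X_2)$ and $\psi(X_1,X_3)$, with $\phi,\psi$ Borel. By Fubini there is a deterministic $w$ such that $\phi(X_1,w)$ enumerates the same set as $\psi(X_1,X_3)$. This enumeration is $\WW_{E\cap F}$-measurable. Unions are covered by Proposition~\ref{prop:basic}\ref{p:join}, so $\overline\EE$ is an algebra by \ref{t:char}. The map $\overline\FF$ respects meets, complements and joins by Proposition~\ref{prop:basic}\ref{p:meet}--\ref{p:join}, and it is onto by \eqref{onto}.

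\ref{t:shift}. We have $\theta_t^{-1}(\WW_E)=\WW_{E+t}$ and $M\circ\theta_t=M-t$. So $T\mapsto t+T\circ\theta_t$ maps the $E$-selections onto the $(E+t)$-selections, and enumerations of $M\cap E$ to enumerations of $M\cap(E+t)$. Finally $\epsilon_T\circ\theta_t=\epsilon_{t+T\circ\theta_t}$.

\ref{t:cont} is contained in Proposition~\ref{prop:basic}\ref{p:join} and~\ref{p:meet}.

\ref{t:max}. For $E\in\EE'$ we have $\GG_E\in\overline\BBB$, so $\GG_E=\FF_F$ for some $F\in\overline\EE$. Intersecting with $\WW$ gives $E=F$ a.e.
\end{proof}

\section{The local maxima that survive resampling}\label{sec:stab}

Enlarge the probability space by an independent copy $B'$ of $B$. Fix $E$ and write
\[
X:=\one_E\cdot B,\qquad Y:=\one_{E^c}\cdot B,\qquad Y':=\one_{E^c}\cdot B',
\]
so that $B=X+Y$ and $B_E:=X+Y'$. Given $X$, the Brownian motions $B$ and $B_E$ are independent and identically distributed. The set $E^*$ of \eqref{star} is Borel. It contains no density point of $E^c$, so $E^*\subset E$ a.e.

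\begin{theorem}\label{thm:maxima}
Almost surely, $M_E=M\cap M(B_E)=M\cap M(X)=M\cap E^*$.
\end{theorem}

\subsection{Shared maxima}
The first two equalities need no estimates.

\begin{lemma}\label{lem:shared}
Almost surely, $M_E=M\cap M(B_E)=M\cap M(X)$.
\end{lemma}

\begin{proof}
We claim that for every $\WW_E$-measurable random time $T$,
\begin{equation}\label{claim}
T\in M_E\cap M(B_E)\cap M(X)\quad\text{a.s.\ on }\{T\in M\}.
\end{equation}
For a deterministic time $t$ and a continuous $w$, the event $\{t\in M(w+Y)\}$ belongs to $\bigwedge_n\WW_{[t-1/n,t+1/n]}$, which is trivial by \eqref{wiener}. So its probability $p(w,t)$ is $0$ or $1$. Each of $Y$, $-Y$, $Y'$ is independent of $X$ and has the law of $Y$. Hence the three events
\[
\{T\in M(X+Y)\},\qquad\{T\in M(X-Y)\},\qquad\{T\in M(X+Y')\}
\]
are all a.s.\ equal to $\{T\ne\dagger,\ p(X,T)=1\}\in\WW_E$. A strict local maximum of both $X+Y$ and $X-Y$ is one of their average $X$, and $M(X)\subset E$ a.s.\ by \eqref{hit}. So $T$, replaced by $\dagger$ off $\{T\in M\}$, is an $E$-selection, and \eqref{claim} follows.

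Applying \eqref{claim} to an enumeration of $M_E$ gives $M_E\subset M(B_E)\cap M(X)$. Applying it to the maximizers of $X$ gives $M\cap M(X)\subset M_E$. Lastly, given $X$, the time $\mathsf S_k$ is independent of $B_E$. So a.s.\ it lies in the countable set $M(B_E)$ only if it is an atom of its conditional law given $X$. Enumerating these atoms by \eqref{atoms} and applying \eqref{claim} gives $M\cap M(B_E)\subset M_E$.
\end{proof}

Next, whether a maximum is shared depends only on its position.

\begin{lemma}\label{lem:H}
There is a deterministic Borel set $H$ such that $M_E=M\cap H$ a.s.
\end{lemma}

\begin{proof}
For a rational interval $I$ let $\tau_I$ be the maximizer of $B$ on $I$. By Lemma~\ref{lem:shared}, $\{\tau_I\in M_E\}$ is a.s.\ equal to $\{\tau_I\in M(X)\}\in\WW_I$. Let $C_I$ be a version of this event that is a Borel function of the increments of $B$ on $I$. For a rational interval $J\subset I$,
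\begin{equation}\label{local}
\tau_J=\tau_I\text{ and }\one_{C_J}=\one_{C_I}\quad\text{a.s.\ on }\{\tau_I\in J\}.
\end{equation}
So for a.e.\ $t\in I$, under $\PP(\,\cdot\,|\tau_I=t)$, the event $C_I$ is a.s.\ equal to $\limsup_nC_{J_n}$, where the $J_n\subset I$ are rational intervals decreasing to $\{t\}$. The latter event belongs to the germ $\sigma$-field at $t$ of $(B_t-B_s)_{s\in I}$, which is trivial under this conditional law by (B1). Thus $\PP(C_I|\tau_I=t)\in\{0,1\}$ for a.e.\ $t$, that is, $C_I=\{\tau_I\in H_I\}$ a.s.\ for a Borel $H_I\subset I$.

The law of $\tau_I$ is equivalent to $\leb|_I$, so \eqref{local} gives $H_J=H_I\cap J$ a.e. Hence $H:=\bigcup_nH_{[-n,n]}$ satisfies $H\cap I=H_I$ a.e.\ for every $I$. As the $\tau_I$ enumerate $M$, we are done.
\end{proof}

\subsection{The integral test}
To identify $H$ we ask which maxima of $X$ withstand the addition of $Y$.

\begin{lemma}\label{lem:test}
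Let $a,b:[0,1]\to[0,1]$ be continuous and nondecreasing, with $a(h)+b(h)=h$ and $b(h)=o(h)$ as $h\downarrow0$. Let $\gamma$ be a Brownian motion independent of $R$. The event
\[
\{\gamma_{b(h)}<R_{a(h)}\text{ for all sufficiently small }h>0\}
\]
has probability $1$ if $\int_0^1\sqrt{b(h)}\,h^{-3/2}\,\dd h<\infty$, and probability $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose the integral converges. Let $\delta=2^{-k}$ be so small that $a(\delta/2)\ge\delta/4$. If $\gamma_{b(h)}\ge R_{a(h)}$ for some $h\in[\delta/2,\delta]$, then $\underline R_{\delta/4}\le\max_{[0,b(\delta)]}\gamma$. By (B2) and independence, this has probability at most
\[
\frac{2}{\sqrt\delta}\,\Ex\max_{[0,b(\delta)]}\gamma\ \le\ 2\sqrt{\frac{b(\delta)}{\delta}}\ \le\ 4\int_\delta^{2\delta}\sqrt{b(h)}\,h^{-3/2}\,\dd h.
\]
These bounds are summable in $k$, and the Borel--Cantelli lemma applies.

Suppose the integral diverges. Then for each $\delta\in(0,1)$ the region $\{(r,\ell):\ell<\delta,\ r<\sqrt{b(\ell)}\}$ has infinite mass under the intensity in (B2). So a.s.\ $\underline R$ has maximal intervals of constancy of lengths $\ell_i\to0$ and heights $0<r_i<\sqrt{b(\ell_i)}$. Their right endpoints $u_i$ satisfy $R_{u_i}=r_i$ and $u_i\ge\ell_i$, and $u_i\to0$ because $r_i\to0$. For large $i$ choose $h_i$ with $a(h_i)=u_i$. Then $h_i\to0$ and $h_i\ge u_i\ge\ell_i$, whence
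\[
0<R_{a(h_i)}<\sqrt{b(h_i)}.
\]
Now fix such a path of $R$. The events $\{\gamma_{b(h_i)}\ge\sqrt{b(h_i)}\}$ all have the same positive probability. So infinitely many of them occur with positive probability, and by Blumenthal's law with probability one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxima}]
Let $\tau$ be the maximizer of $X$ on a rational interval $I$ with $\leb(E\cap I)>0$. Condition on $\tau=t$; we may assume that $t$ is a density point of $E$ interior to $I$. We have $B_{t+h}<B_t$ iff $Y_{t+h}-Y_t<X_t-X_{t+h}$. The process $(Y_{t+h}-Y_t)_{h\ge0}$ is independent of $X$ and has the law of $(\gamma_{b(h)})_{h\ge0}$, where $b(h):=\leb([t,t+h]\setminus E)$. By \eqref{bessel} and Lemma~\ref{lem:test}, the conditional probability that $B_{t+h}<B_t$ for all small $h>0$ is $1$ or $0$, according as $\int_0^1\sqrt{b(h)}\,h^{-3/2}\,\dd h$ converges or diverges. The same holds to the left of $t$, and both integrals converge iff $t\in E^*$. So $\{\tau\in M\}=\{\tau\in E^*\}$ a.s.

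Letting $I$ vary and using Lemmas~\ref{lem:shared} and~\ref{lem:H}, we get
\[
M(X)\cap E^*=M(X)\cap M=M_E=M\cap H\quad\text{a.s.}
\]
Thus a.s.\ $M(X)$ avoids $E^*\setminus H$ and $M$ avoids $H\setminus E^*$. By \eqref{hit}, and since $E^*\subset E$ a.e., both sets are null. Hence $M_E=M\cap E^*$ a.s.
\end{proof}

\subsection{Max-totally stable and unstable sets}
For a selection $T=T(B)$ write $T_E:=T(B_E)$. Let $(U_n)$ be an injective $\WW_E$-measurable enumeration of $M_E$. By Theorem~\ref{thm:maxima}, $T\in M_E$ a.s.\ on $\{T=T_E\ne\dagger\}$. Conditional independence therefore gives $\PP(T=T_E\in G)=\sum_n\Ex[\PP(T=U_n\in G|X)^2]$, and so
\begin{equation}\label{positive}
\PP(T=T_E\in G)>0\quad\text{iff}\quad\PP(T\in G\cap E^*)>0.
\end{equation}
Below, a \emph{maximizer} is the maximizer of $B$ on a non-degenerate compact interval.

\begin{corollary}\label{cor:stable}
The following are equivalent.
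\begin{enumerate}[(a)]
\item $E$ is max-totally stable: $M\cap E=M(B_E)\cap E$ a.s.
\item $M\cap E\subset M(\one_E\cdot B)$ a.s.
\item For each selection $T$, $\PP(T\in E)>0$ implies $\PP(T=T_E\in E)>0$.
\item For each maximizer $\tau$ and Borel $G$, $\PP(\tau\in E\cap G)>0$ implies $\PP(\tau=\tau_E\in E\cap G)>0$.
\item $E$ is max-enumerable.
\item $\leb(E\setminus E^*)=0$.
\end{enumerate}
Consequently $E\in\overline\EE$ iff $E$ and $E^c$ are max-totally stable, iff
\[
\int_0^1\Big(\int_{t-h}^{t+h}|\one_E(s)-\one_E(t)|\,\dd s\Big)^{1/2}\frac{\dd h}{h^{3/2}}<\infty\quad\text{for a.e.\ }t\in\RR.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:maxima} and \eqref{hit}, each of (b), (e), (f) and the inclusion $\subset$ in (a) says that $M_E=M\cap E$ a.s. That inclusion implies the reverse one, since $(B,B_E)$ is exchangeable. By \eqref{positive}, (f) implies (c). Replacing $\tau$ by $\dagger$ off $\{\tau\in G\}$ shows that (c) implies (d). Taking $G=\RR\setminus E^*$ in (d) and using \eqref{positive} gives (f). The last sentence follows from Theorem~\ref{thm:extension}\ref{t:char}.
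\end{proof}

\begin{corollary}\label{cor:unstable}
For $E$ with $\leb(E)>0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is max-totally unstable: $M\cap M(B_E)\cap E=\emptyset$ a.s.
\item $M\cap M(\one_E\cdot B)\cap E=\emptyset$ a.s.
\item $\PP(T=T_E\in E)=0$ for each selection $T$.
\item $\PP(\tau=\tau_E\in E)=0$ for each maximizer $\tau$.
\item Every $E$-selection is a.s.\ equal to $\dagger$.
\item $\FF_E\subset\WW$.
\item $\leb(E^*)=0$.
\end{enumerate}
They imply that $E\notin\overline\EE$.
\end{corollary}

\begin{proof}
Each condition says that $M_E=\emptyset$ a.s. For (f) this holds because $\Ex[\epsilon_T|\WW]=0$ for every selection $T$. For the others it follows from Theorem~\ref{thm:maxima}, \eqref{hit} and \eqref{positive}. As $M\cap E$ is not a.s.\ empty, $E$ is then not max-enumerable.
\end{proof}

It remains to exhibit the sets promised in \ref{II} and \ref{III}.

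\begin{example}
For $n\ge1$ let $I_n$ be the open interval of length $4^{-n}$ centred at the $n$-th rational number, and let $E:=\RR\setminus\bigcup_nI_n$. This set is closed, nowhere dense and of positive measure, so it is not a.e.\ equal to an open set. The points $t\notin I_n$ within distance $h$ of $I_n$ have measure $2h$. By subadditivity of the square root,
\[
\int_E\sqrt{\leb([t-h,t+h]\setminus E)}\,\dd t\le\sum_{n\ge1}2^{-n}\cdot2h=2h.
\]
Integrating against $h^{-3/2}\,\dd h$ on $(0,1)$ shows that $\leb(E\setminus E^*)=0$. So $E$ is max-enumerable, as is the open set $E^c$. Hence $E\in\overline\EE$.
\end{example}

\begin{example}
Fix $\eta\in(0,1/2)$. For each $n\ge1$ remove from $\RR$ the open intervals of length $\eta\,2^{-n}n^{-2}$ centred at the points of $2^{-n}\mathbb Z$. What remains is a closed set $E$ with $\leb(E\cap[0,1])\ge1-2\eta$. If $h\ge2^{-n}$, then for every $t$ the interval $[t-h,t+h]$ contains an interval removed at step $n$. So the range $2^{-n}\le h\le2^{-n+1}$ contributes at least $\sqrt\eta/(2n)$ to the integral in \eqref{star}. Hence $E^*=\emptyset$, and $E$ is max-totally unstable.
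\end{example}

This completes the proof of \ref{I}--\ref{IV}.

\appendix
\section{The spectral description of the extension}\label{app}

Let $\Sp$ be the space of compact subsets of $\RR$, and put $\Sp_E:=\{s\in\Sp:s\subset E\}$. The sets $\Sp_A$, $A\in\EE$, form a $\pi$-system generating the Borel $\sigma$-field of $\Sp$. We quote two facts, both of which are also inputs to \cite{VW}.

\smallskip
\noindent(S1) There is a unique projection-valued measure $\Pi$ on $\Sp$ with $\Pi(\Sp_A)=\Ex[\,\cdot\,|\FF_A]$ for $A\in\EE$ \cite[Theorem~9b1]{T04a}. Let $\mu$ be a finite measure with the same null sets, completed. By uniqueness and the homogeneity of the noise, translates of $\mu$-null sets are $\mu$-null.

\noindent(S2) For the noise of splitting, $\mu$-a.e.\ $s$ has finitely many accumulation points, and hence is countable \cite{Warren,Watanabe}, \cite[Section~6.2]{T04b}.

\smallskip
The first part of the next proposition is the definition of $\FF_E$ in \cite{VW}. The second is the remaining condition of \cite[Theorem~3.23]{VW}.

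\begin{proposition}
For every measurable $E$, the set $\Sp_E$ is $\mu$-measurable and $\Pi(\Sp_E)=\Ex[\,\cdot\,|\FF_E]$. Moreover, $E\in\overline\EE$ iff $s\cap E$ and $s\setminus E$ are compact for $\mu$-a.e.\ $s$.
\end{proposition}

\begin{proof}
If open elementary sets $A_n$ increase to $E$, then $\Sp_{A_n}\uparrow\Sp_E$ by compactness. So the first claim holds for open sets by Proposition~\ref{prop:basic}\ref{p:join}, and then for $G_\delta$ sets by Proposition~\ref{prop:basic}\ref{p:meet}. To reach all $E$ it suffices to show that $\mu$-a.e.\ $s$ avoids a given Borel null set $N$. The set $\{(s,h):(s+h)\cap N\ne\emptyset\}$ is analytic, hence universally measurable, and its section at a countable $s$ is Lebesgue null. By (S2) and Fubini its section at some $h$ is $\mu$-null. By (S1) so is its section at $h=0$.

Let $D$ be the set of $s$ for which $s\cap E$ and $s\setminus E$ are compact. Let $U$ run over the finite unions of open intervals with rational endpoints, and put $E_U:=(E\cap U)\cup(E^c\setminus\overline U)$. Disjoint compact sets can be separated by such a $U$, so $D=\bigcup_U\Sp_{E_U}$.

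If $D$ is $\mu$-conull, then $\bigvee_U\FF_{E_U}=1_\PP$, and so $M=\bigcup_UM_{E_U}$ a.s.\ by Proposition~\ref{prop:basic}\ref{p:all}. The condition in \eqref{star} is local, so $(E_U)^*\subset E^*\cup(E^c)^*\cup\partial U$. Theorem~\ref{thm:maxima} now gives $M=M_E\cup M_{E^c}$ a.s., that is, $E\in\overline\EE$.

Conversely let $E\in\overline\EE$, $f\in\LLL^2(\FF_E)$ and $g\in\LLL^2(\FF_{E^c})$. Write $\mu_f:=\|\Pi(\cdot)f\|^2$. For $A\in\EE$ we have $\FF_A=\FF_{A\cap E}\vee\FF_{A\setminus E}$, so $\Ex[fg|\FF_A]$ is the product of the independent variables $\Ex[f|\FF_A]=\Ex[f|\FF_{A\cap E}]$ and $\Ex[g|\FF_A]=\Ex[g|\FF_{A\setminus E}]$. Thus $\mu_{fg}(\Sp_A)=\mu_f(\Sp_A)\mu_g(\Sp_A)$, which means that $\mu_{fg}$ is the image of $\mu_f\times\mu_g$ under union. As $\mu_f$ is carried by $\Sp_E$ and $\mu_g$ by $\Sp_{E^c}$, the measure $\mu_{fg}$ is carried by $D$. The products $fg$ are total in $\LLL^2(\PP)$, so $\Pi(D)$ is the identity.
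\end{proof}

\end{document}
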